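\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\newenvironment{proof}{{\bf Proof:}}{$\text{ }\blacksquare$}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\B}{\mathbf B}
\newcommand{\M}{\mathbf M}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\Om}{\mathrm{Ob}^{\min}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\coker}{\mathrm{coker}}

\begin{document}

\title{Derived manifolds and obstruction spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Derived manifolds are classified by classical and topological data. It is proved that a quasi-smooth derived manifold or orbifold is determined by its classical $C^\infty$-scheme and the continuous family of its obstruction spaces, and that every family which comes locally from Kuranishi models occurs. The same is proved in any amplitude $n$, with the $(n-1)$-truncation in place of the classical scheme. For manifolds of finite presentation the derived structures are identified with homotopy classes of maps to a Grassmannian, subject to an incidence condition. As an application, every semi-perfect obstruction theory is shown to come from a unique derived orbifold. An example shows that the scheme and the virtual tangent bundle do not determine the virtual count.
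\end{abstract}

\section{Introduction}

A section of a vector bundle over a $C^\infty$-manifold
	$$\xymatrix{M\ar[r]^s & E}$$
has a zero locus, and there are several ways to make this locus into a geometric object. The simplest is the $C^\infty$-scheme $X$, which remembers only the ideal $I\subseteq C^\infty(M)$ generated by the components of $s$. More refined are the $d$-manifold (\cite{Jo12}) and the derived manifold (\cite{Sp10},\cite{BN11}) of the Kuranishi model $(M,E,s)$. By \cite{Bo12} these two refinements have different morphisms, but the same equivalence classes of objects. So there is an unambiguous notion of a derived structure on $X$, and one would like to know what it consists of.

Near a point it consists of one integer, the virtual dimension (\cite{Jo12}; the underlying lemma on generators of ideals goes back to \cite{Ma68}). Globally it is usually given by an atlas of Kuranishi models, with maps between the ambient manifolds and between the bundles, compatible strictly or up to homotopy (\cite{FO99},\cite{Jo15},\cite{St23}). In this paper we classify derived structures, and it turns out that none of these maps is needed.

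\smallskip

At each $x\in X$ there is the obstruction space, and in it there is a subspace that depends only on $X$:
	$$\Om_x=\coker\big(T_xM\rightarrow(I/\mathfrak m_xI)^*\big)\ \hookrightarrow\ \Ob_x=\coker\big(T_xM\rightarrow E_x\big).$$
We call these inclusions, together with the notion of a continuous section of $\{\Ob_x\}$, the obstruction family. Our main result (Theorem \ref{Main}) is that {\it equivalence classes of derived structures on $X$ are in bijection with isomorphism classes of obstruction families}. Thus a derived manifold can be glued from Kuranishi models using only isomorphisms of their zero schemes and continuous isomorphisms of their obstruction spaces, and the result is unique. The theorem allows finite isotropy groups and needs no compactness. It also holds beyond the quasi-smooth case: a derived orbifold of amplitude $n$ is classified by its $(n-1)$-truncation and the family of its top obstruction spaces.

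\smallskip

Obstruction families are topological objects, and so the classification becomes a problem in homotopy theory. Generators $f_1,\ldots,f_m$ of $I$ embed the spaces $N_x=(I/\mathfrak m_xI)^*$ into $\R^m\subset\R^\infty$. We prove (Theorem \ref{Homotopical}) that {\it derived structures of virtual dimension $\dim M-r$ are in bijection with homotopy classes of continuous maps $\gamma:X\rightarrow Gr_r(\R^\infty)$, such that $N_x\subseteq\gamma(x)$ for all $x$}. Again there is a version in every amplitude. In particular derived structures on a compact scheme have no moduli, and in a stable range they are classified by $KO$-theory.

Outside this range unstable homotopy theory appears. On a scheme whose underlying space is a ball, the derived structures are counted by homotopy groups of spheres, and the virtual count can be arbitrary. This contrasts with algebraic geometry, where the virtual class depends only on the scheme and the virtual tangent bundle (\cite{Si04}).

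The main theorem also produces new derived spaces. A semi-perfect obstruction theory on a complex Deligne--Mumford stack (\cite{CL11},\cite{KLS17}) has no global tangent complex. We show that it nevertheless comes from a unique derived orbifold. For projective schemes this gives a virtual tangent bundle and a virtual class in complex bordism.

\smallskip

The closest earlier results are the bijection of \cite{Bo12}, whose invariant determines ours, and the local uniqueness in \cite{Jo12}, where the global information is compared informally to a vector bundle. The passage from perfect obstruction theories to $d$-manifolds is also in \cite{Jo12}. In algebraic geometry Postnikov towers were applied to the existence of derived structures in \cite{Sc13}, and there they produce obstructions. Minimal obstruction spaces come from deformation theory (\cite{FM98}). That systems of generators of a module obey a homotopy principle is an idea of Forster and Ramspott, for Stein spaces (\cite{FR66}), and our stable range is of the kind found in \cite{Sw67}. We do not treat corners, and the second theorem is proved only in the absence of isotropy.

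\medskip

The paper is arranged as follows. In section \ref{Truncations} we fix the terminology and state the facts from deformation theory that we use. In section \ref{Families} we define obstruction families.

In section \ref{Lifting} we describe all lifts of a morphism between truncations, and show that they approximate any compatible map of obstruction spaces. In section \ref{Gluing} we use this to glue, and we obtain the main theorem.

In section \ref{Normal} we study vector bundles that contain the spaces $N_x$, and in section \ref{Classification} we prove the homotopical classification.

Section \ref{SemiPerfect} deals with semi-perfect obstruction theories, and section \ref{Example} with the derived structures on a ball.

\tableofcontents

\section{Derived manifolds}

\subsection{Truncations and cotangent complexes}\label{Truncations}

\underline{A derived $C^\infty$-ring} is an object of the $\infty$-category of simplicial $C^\infty$-rings, or equivalently of connective dg $C^\infty$-rings (\cite{Nu18}). Limits and cofibres of derived objects are always homotopical. A module is $k$-connective if its $\pi_i$ vanishes for $i<k$.
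\begin{definition} \underline{A derived orbifold} is a derived Deligne--Mumford $C^\infty$-stack $\X$, whose coarse space $|\X|$ is second countable and Hausdorff, and which near each point $x$ is the quotient, by the finite isotropy group $\Gamma_x$, of the spectrum of a homotopically finitely presented derived $C^\infty$-ring. It is \underline{a derived manifold} if all $\Gamma_x$ are trivial.\end{definition}
Sheaves on $\X$ are \'etale sheaves, and points and local constructions refer to charts. The reader interested only in manifolds can ignore every mention of $\Gamma_x$.

Any sheaf of $\pi_0\OO_\X$-modules has no higher cohomology, over any open subset of $|\X|$. Indeed, the pushforward to $|\X|$ is exact, since one can average over $\Gamma_x$, and it takes such sheaves to fine sheaves on a paracompact space.

\smallskip

The cotangent complex $\LL_\X$ is perfect. At a point $x$ we have \underline{the tangent complex} $T_x\X$, with
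	\begin{equation}H^i(T_x\X)=\Ext^i(\LL_\X,\R_x).\end{equation}
This is the set of homotopy classes of morphisms $\OO_{\X,x}\rightarrow\R\oplus\R[i]$ over $\R$. The Euler characteristic of $T_x\X$ is \underline{the virtual dimension}. We say that $\X$ has \underline{amplitude $\leq n$}, if $H^i(T_x\X)=0$ for all $i>n$ and all $x$. In this case the dual of $\LL_\X\otimes\pi_0\OO_\X$ is locally a complex of free modules of finite rank
	\begin{equation}\label{Resolution}E_0\longrightarrow\ldots\longrightarrow E_{n-1}\longrightarrow E_n.\end{equation}
Objects of amplitude $\leq1$ are called \underline{quasi-smooth}. The derived manifolds of \cite{Sp10},\cite{Bo12} are the quasi-smooth ones.

\smallskip

We will use the following standard facts about derived $C^\infty$-rings and sheaves of them.
\begin{proposition}\label{Standard} (\cite{Nu18},\cite{St23}; for commutative rings \cite{Lu17}, section 7.4)\begin{itemize}
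\item[1.] For $j\geq1$ the morphism $\tau_{\leq j}\mathcal A\rightarrow\tau_{\leq j-1}\mathcal A$ is a square-zero extension by $\pi_j\mathcal A[j]$, naturally in $\mathcal A$. Thus a morphism $\mathcal R\rightarrow\tau_{\leq j-1}\mathcal A$ lifts to $\tau_{\leq j}\mathcal A$ if and only if a class in $\Ext^{j+1}(\LL_{\mathcal R},\pi_j\mathcal A)$ vanishes, and the space of lifts is then a torsor for $\mathrm{Map}(\LL_{\mathcal R},\pi_j\mathcal A[j])$. The structure sheaf of a derived orbifold is the limit of its truncations.
\item[2.] If the cofibre $\mathcal C$ of $\mathcal R\rightarrow\mathcal A$ is $k$-connective, with $k\geq1$, then $\LL_{\mathcal A/\mathcal R}$ is $k$-connective, and there is a natural isomorphism
	\begin{equation}\pi_k\mathcal C\otimes_{\pi_0\mathcal R}\pi_0\mathcal A\cong\pi_k\LL_{\mathcal A/\mathcal R}.\end{equation}
\end{itemize}\end{proposition}
The second part gives the usual criterion: {\it a morphism of derived orbifolds is an equivalence, if it is an equivalence of the classical truncations and a quasi-isomorphism on every tangent complex}. Indeed, its relative cotangent complex is perfect and has zero fibres, so it vanishes, and then $\mathcal C$ cannot have a lowest non-zero homotopy sheaf.

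\smallskip

From now on we fix $n\geq1$, and we write $\tau\X$ for the stack $\X$ with the structure sheaf $\tau_{\leq n-1}\OO_\X$. For $n=1$ this is the classical $C^\infty$-scheme or stack.
\begin{definition} \underline{An enhancement} of $\B$ is a derived orbifold $\X$ of amplitude $\leq n$, together with an equivalence $\B\simeq\tau\X$. Equivalences of enhancements are required to induce the identity of $\B$.\end{definition}
We always assume that $|\B|$ is second countable and Hausdorff, and that it is covered by open sets over which $\B$ has enhancements. For $n=1$ the last condition says that $\B$ is locally finitely presented.

\subsection{Obstruction spaces}\label{Families}

The dimension of an obstruction space jumps from point to point, so we need a class of objects that is larger than vector bundles.
\begin{definition} \underline{A continuous family} is a collection $V=\{V_x\}$ of vector spaces, with a sheaf of sections called continuous, that locally has \underline{a presentation}. This is a map $\partial:F\rightarrow E$ of continuous vector bundles, such that $V_x=E_x/\partial F_x$, and the continuous sections of $V$ are those that lift locally to continuous sections of $E$.\end{definition}
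A fibrewise linear map $V\rightarrow V'$ is \underline{continuous} if it preserves continuous sections, i.e. if it lifts locally to a bundle map $E\rightarrow E'$. Families are pulled back by pulling back presentations. On an orbifold all these objects are given on charts, compatibly with changes of charts.

A Euclidean metric on $E$ gives quotient norms on the spaces $V_x$. Since the identity of $V$ lifts in both directions, two presentations give norms that locally bound each other up to constants. \underline{A metric on $V$} is a collection of norms that is locally comparable, in this sense, to the quotient norms. Metrics exist: average the local ones over the isotropy groups, and add them with a partition of unity.
\begin{lemma}\label{Norms} Let $c:V\rightarrow V'$ be a continuous map of families with metrics.\begin{itemize}
\item[1.] If every $c_x$ is bijective, then $c^{-1}$ is continuous.
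\item[2.] If $c_x=0$, then the operator norm $\|c_y\|$ tends to $0$ as $y\rightarrow x$.\end{itemize}\end{lemma}
\begin{proof} Choose local presentations and a lift $\tilde c:E\rightarrow E'$. In the first case $\tilde c+\partial':E\oplus F'\rightarrow E'$ is surjective, so it has a continuous right inverse. The first component of this inverse lifts $c^{-1}$.

In the second case $\tilde c_x$ takes values in $\partial'F'_x$. So we can choose $h:E\rightarrow F'$ such that $\tilde c-\partial'h$ vanishes at $x$. This map is another lift of $c$, and its norm at $y$ bounds the norm of $c_y$ with respect to the quotient norms.\end{proof}

\smallskip

Let $\X$ be an enhancement of $\B$. We put
	\begin{equation}\Ob_x(\X):=H^n(T_x\X),\qquad\Om_x:=H^n(T_x\B).\end{equation}
The last map in (\ref{Resolution}) is a presentation of $\Ob(\X)$. A morphism $u:\X\rightarrow\Y$ of derived orbifolds of amplitude $\leq n$ acts locally on the complexes (\ref{Resolution}) by a chain map. Hence $\Ob(\X)$ is a well defined continuous family, and the induced map $u_*:\Ob(\X)\rightarrow u^*\Ob(\Y)$ is continuous.

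The morphism $\B\rightarrow\X$ gives $\iota_x:\Om_x\rightarrow\Ob_x(\X)$. An element $v\in\Ob_x(\X)$ is a morphism $\OO_{\X,x}\rightarrow\R\oplus\R[n]$, and we write $v^\sharp:\pi_n\OO_{\X,x}\rightarrow\R$ for its effect on $\pi_n$.
\begin{lemma}\label{Exact} The map $H^i(T_x\B)\rightarrow H^i(T_x\X)$ is bijective for $i<n$. The map $\iota_x$ is injective, and its image is $\{v\ |\ v^\sharp=0\}$.\end{lemma}
\begin{proof} The cofibre of $\OO_\X\rightarrow\OO_\B$ is $(n+1)$-connective, and its $\pi_{n+1}$ is $\pi_n\OO_\X$. By Proposition \ref{Standard} the same is true of $\LL_{\B/\X}$. So $\Ext^i(\LL_{\B/\X},\R_x)$ vanishes for $i\leq n$, and for $i=n+1$ it is $\Hom(\pi_n\OO_\X,\R_x)$. The lemma now follows from the long exact sequence of $\LL_\X|_\B\rightarrow\LL_\B\rightarrow\LL_{\B/\X}$, whose connecting map in degree $n$ is $v\mapsto\pm v^\sharp$.\end{proof}
\begin{definition} \underline{An obstruction family} on $\B$ is a continuous family $V$ with maps $\iota_x:\Om_x\rightarrow V_x$, such that $|\B|$ is covered by open sets over which $(V,\iota)$ is isomorphic to $(\Ob(\X),\iota)$ for some local enhancement $\X$. An isomorphism of obstruction families is a continuous fibrewise bijection that commutes with $\iota$.\end{definition}
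For $n=1$ an obstruction family is therefore given by a cover of $\B$ by zero schemes of Kuranishi models, and by continuous isomorphisms between their obstruction spaces. These must satisfy the cocycle condition and be the identity on each $\Om_x$. They are not required to come from maps of the models.

\subsection{Lifting of morphisms}\label{Lifting}

Let $\X,\Y$ have amplitude $\leq n$, and let $f:\tau\X\rightarrow\tau\Y$ be a morphism. \underline{A lift of $f$} is a morphism $u:\X\rightarrow\Y$ with a homotopy $\tau u\simeq f$. Consider the sheaf
	\begin{equation}\mathcal G:=\mathcal Ext^n(f^*\LL_\Y,\pi_n\OO_\X).\end{equation}
In terms of the complex (\ref{Resolution}) for $\Y$ it is the cokernel of $f^*E_{n-1}\otimes\pi_n\OO_\X\rightarrow f^*E_n\otimes\pi_n\OO_\X$. Thus each $v\in\Ob_x(\X)$ induces a map $v^\sharp:\mathcal G_x\rightarrow\Ob_{f(x)}(\Y)$.
\begin{proposition}\label{Torsor} The morphism $f$ has a lift, and the homotopy classes of lifts form a torsor for $\Gamma(\mathcal G)$. For a lift $u$, a section $\eta\in\Gamma(\mathcal G)$ and $v\in\Ob_x(\X)$ we have
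	\begin{equation}\label{Variation}(u+\eta)_*v=u_*v+v^\sharp(\eta).\end{equation}\end{proposition}
\begin{proof} We have to lift $f^{-1}\OO_\Y\rightarrow\tau_{\leq n-1}\OO_\X$ through the Postnikov tower. Since sheaves of modules are acyclic,
	\begin{equation}\Ext^i(f^*\LL_\Y,\pi_j\OO_\X)=\Gamma\big(\mathcal Ext^i(f^*\LL_\Y,\pi_j\OO_\X)\big),\end{equation}
and by (\ref{Resolution}) this vanishes for $i>n$. So there is no obstruction at any stage $j\geq n$. At the stage $j=n$ the components of the space of lifts form a torsor for $\Gamma(\mathcal G)$. At a stage $j>n$ the space of lifts is $(j-n-1)$-connected. Therefore the later stages, and the passage to the limit, do not change the set of components.

The element $v$ maps the extension $\tau_{\leq n}\OO_{\X,x}\rightarrow\tau_{\leq n-1}\OO_{\X,x}$ to the extension $\R\oplus\R[n]\rightarrow\R$, and on the kernels it is $v^\sharp$. The lifts of $\OO_{\Y,f(x)}\rightarrow\R$ along the latter extension form $\Ob_{f(x)}(\Y)$, which acts on itself by addition. So (\ref{Variation}) is the naturality in Proposition \ref{Standard}.\end{proof}

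\smallskip

For example, let $n=1$ and let $\Y$ be the derived zero locus of $0:\R^0\rightarrow\R$. Then $\mathcal G=\pi_1\OO_\X$. The two morphisms that are used in \cite{Bo12} to disprove faithfulness differ by a section of this sheaf.

We say that a linear map $\psi_x:\Ob_x(\X)\rightarrow\Ob_{f(x)}(\Y)$ is \underline{compatible with $f$}, if $\psi_x\iota=\iota f_*$. For any lift $u$ the map $u_*$ is compatible. At a single point there are no other constraints.
\begin{lemma}\label{Pointwise} Let $u$ be a lift of $f$, and let $\psi_x$ be $\Gamma_x$-equivariant and compatible with $f$. There is a section $\eta$ of $\mathcal G$ over a neighbourhood of $x$ in $|\X|$, such that $(u+\eta)_*=\psi_x$ at $x$.\end{lemma}
\begin{proof} The difference $\psi_x-u_*$ vanishes on $\Om_x$. So it is a finite sum $\sum w_i\otimes\lambda_i$, where $w_i\in\Ob_{f(x)}(\Y)$, and $\lambda_i$ are linear functionals on $\Ob_x(\X)/\Om_x$. By Lemma \ref{Exact} the elements of $\pi_n\OO_{\X,x}$ separate the points of this finite dimensional quotient. Hence there are $a_i\in\pi_n\OO_{\X,x}$ with $\lambda_i(v)=v^\sharp(a_i)$.

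Lift $w_i$ to local sections $\tilde w_i$ of $f^*E_n$, and put $\eta=\sum\tilde w_i\otimes a_i$. By (\ref{Variation}) this section has the required effect at $x$. So does its average over $\Gamma_x$, because $\psi_x-u_*$ is equivariant.\end{proof}
\begin{proposition}\label{Approximation} Let $\psi:\Ob(\X)\rightarrow f^*\Ob(\Y)$ be continuous and compatible with $f$ at all points. For any metrics, and any continuous function $\epsilon>0$ on $|\X|$, there is a lift $u$ of $f$ with $\|u_*-\psi\|<\epsilon$ everywhere.\end{proposition}
\begin{proof} Start with any lift $u_0$. For each $x$ choose $\eta^x$ as in Lemma \ref{Pointwise}. The map $(u_0+\eta^x)_*-\psi$ is continuous and vanishes at $x$. By Lemma \ref{Norms} its norm is less than $\epsilon$ on some neighbourhood $U_x$ of $x$.

Let $\{\rho_x\}$ be a locally finite partition of unity by non-negative sections of $\pi_0\OO_\X$, subordinate to $\{U_x\}$, and put $u=u_0+\sum\rho_x\eta^x$. By (\ref{Variation}) we have
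	\begin{equation}u_*-\psi=\sum\rho_x\big((u_0+\eta^x)_*-\psi\big).\end{equation}
This is a convex combination of maps of norm less than $\epsilon$.\end{proof}

\smallskip

It is enough to approximate, because being an equivalence is an open condition.
\begin{proposition}\label{Uniqueness} Let $\X,\Y$ be enhancements of $\B$, and let $\psi:\Ob(\X)\rightarrow\Ob(\Y)$ be an isomorphism of obstruction families. For any metric on $\Ob(\X)$ there is an equivalence of enhancements $u:\X\rightarrow\Y$ with $\|\psi^{-1}u_*-1\|<1$.\end{proposition}
\begin{proof} Transport the metric to $\Ob(\Y)$ by $\psi$, and apply Proposition \ref{Approximation} to the identity of $\B$, with $\epsilon=1$. The inequality implies that $u$ is bijective on each $H^n(T_x)$. It is bijective on $H^i(T_x)$ for $i<n$ by Lemma \ref{Exact}, and for $i>n$ these spaces vanish. By the criterion of section \ref{Truncations}, $u$ is an equivalence.\end{proof}

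\subsection{Gluing}\label{Gluing}

The equivalences that we have constructed need not induce the given maps of obstruction spaces, and they satisfy no cocycle condition. We deal with the second problem by gluing two open sets at a time, and with the first one by convexity.
\begin{proposition}\label{Existence} Every obstruction family $V$ on $\B$ is isomorphic to $\Ob(\X)$ for some enhancement $\X$ of $\B$.\end{proposition}
\begin{proof} Let $U,U'\subseteq|\B|$ be open, and suppose that over them we have enhancements $\X,\X'$ and isomorphisms
	\begin{equation}\theta:\Ob(\X)\rightarrow V|_U,\qquad\theta':\Ob(\X')\rightarrow V|_{U'}.\end{equation}
Over $U\cap U'$ put $\psi=(\theta')^{-1}\theta$, and choose an equivalence $u:\X\rightarrow\X'$ as in Proposition \ref{Uniqueness}. Gluing the two structure sheaves along $u$ we get an enhancement $\X''$ over $U\cup U'$.

Let $\rho+\rho'=1$ be a partition of unity on $U\cup U'$, subordinate to $U,U'$. Then $\theta''=\rho\theta+\rho'\theta'$ is a continuous map $\Ob(\X'')\rightarrow V$, which commutes with $\iota$. Outside of $U\cap U'$ it equals $\theta$ or $\theta'$. Over $U\cap U'$, in terms of $\Ob(\X)$, it is
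	\begin{equation}\rho\theta+\rho'\theta'u_*=\theta\circ\big(1+\rho'(\psi^{-1}u_*-1)\big),\end{equation}
and this is invertible. So $\theta''$ is an isomorphism of obstruction families. Notice that $\X''$ extends $\X$, and that $\theta''=\theta$ outside of $U'$.

Now choose a locally finite cover $U_1,U_2,\ldots$ of $|\B|$, such that $V$ comes from an enhancement over each $U_k$. By induction we get enhancements $\X_k$ over $U_1\cup\ldots\cup U_k$, each extending the previous one, and isomorphisms $\theta_k:\Ob(\X_k)\rightarrow V$. Let $\X$ be the union of the $\X_k$. By local finiteness the sequence $\theta_k$ is eventually constant near each point, and its limit is the required isomorphism.\end{proof}

\smallskip

Propositions \ref{Uniqueness} and \ref{Existence} together prove our main result.
\begin{theorem}\label{Main} Let $n\geq1$, and let $\B$ be locally the $(n-1)$-truncation of a derived orbifold of amplitude $\leq n$, with $|\B|$ second countable and Hausdorff. The assignment $\X\mapsto(\Ob(\X),\iota)$ is a bijection between\begin{itemize}
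\item equivalence classes of derived orbifolds of amplitude $\leq n$ with $(n-1)$-truncation $\B$,
\item isomorphism classes of obstruction families on $\B$.\end{itemize}
Moreover, every isomorphism $\Ob(\X)\rightarrow\Ob(\Y)$ is joined by a straight segment of isomorphisms to one that is induced by an equivalence $\X\rightarrow\Y$.\end{theorem}
The local models that enter the definition of an obstruction family are easy to list.
\begin{corollary}\label{Local} Two enhancements of $\B$ are equivalent near $x$, if and only if the representations $\Ob_x/\Om_x$ of $\Gamma_x$ are isomorphic. If $\Gamma_x$ is trivial, this means that the virtual dimensions at $x$ are equal.\end{corollary}
\begin{proof} The condition is clearly necessary. If it holds, then by complete reducibility there is an equivariant isomorphism $\psi_x$ of the obstruction spaces at $x$, commuting with $\iota$. By Lemma \ref{Pointwise} it is induced by a morphism defined near $x$. The relative cotangent complex of this morphism is perfect and has zero fibre at $x$, so it vanishes nearby. The last statement follows from Lemma \ref{Exact}.\end{proof}

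\section{Kuranishi models}

\subsection{Normal spaces}\label{Normal}

In this section and the next one $\B$ is the truncation of the spectrum of a homotopically finitely presented derived $C^\infty$-ring, and $Z:=|\B|$. For $n=1$ this means that $\B$ is the spectrum of $C^\infty(M)/I$, with $I$ finitely generated.

By \cite{Ca23} a homotopically finitely presented ring is quasi-isomorphic to the ring of functions on a dg manifold. Such a ring is freely generated over some $C^\infty(M)$ by the sections of finitely many vector bundles, placed in positive homological degrees. The structure sheaf of its spectrum is the restriction of the sheaf of these functions to the classical locus $Z\subseteq M$. We take $M$ and the bundles to have constant dimensions.

Choose such a dg manifold with truncation $\B$, and let $\M$ be the dg manifold given by the generators of degrees less than $n$. It has amplitude $\leq n-1$. The morphism $\OO_\M\rightarrow\OO_\B$ is bijective on $\pi_i$ for $i<n-1$, and on $\pi_{n-1}$ it is the quotient by a subsheaf
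	\begin{equation}I\subseteq\pi_{n-1}\OO_\M,\end{equation}
generated by finitely many sections $f_1,\ldots,f_m$. For $n=1$ we have $\M=M$, and $I$ is the ideal of $\B$.
\begin{definition} \underline{The normal space} of $\B$ at $x\in Z$ is $N_x:=(I/\mathfrak m_xI)^*$. Evaluation on $f_1,\ldots,f_m$ embeds $N:=\bigcup N_x$ into $Z\times\R^m$, as the closed subset defined by the linear relations between the $f_i$.

\underline{A bundle containing $N$} is a continuous vector bundle $E$ on $Z$, with a continuous fibrewise linear injection $j:N\rightarrow E$. Isomorphisms are required to commute with $j$.\end{definition}
The unit vectors of $N$ over a compact subset of $Z$ form a compact set. Hence $j$ is a homeomorphism onto a closed subset of $E$.

\smallskip

\underline{A Kuranishi model} for $\B$ in $\M$ consists of an open $U\supseteq Z$ in $M$, a smooth bundle $E$ on $U$, and a surjection $s:E^*\rightarrow I|_U$. Lifting $s$ to cycles, and adjoining $E^*$ as generators of degree $n$, we get an enhancement $\mathbf Z(s)$ of $\B$. It is the homotopy zero locus of $s$: morphisms to $\mathbf Z(s)$ over $\M|_U$ correspond to null-homotopies of $s:E^*[n-1]\rightarrow\OO_\M$, and $\LL_{\mathbf Z(s)/\M}=E^*[n]$. If $E$ has rank $r$, the virtual dimension of $\mathbf Z(s)$ is
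	\begin{equation}\label{Dimension}d=\mathrm{vdim}\,\M+(-1)^nr.\end{equation}
The transpose of $s$ is an injection $j_s:N\rightarrow E|_Z$, so every model gives a bundle containing $N$.

Let $F$ be the term of degree $n-1$ in the tangent complex of $\M$, restricted to $Z$. For $n=1$ it is $TM|_Z$. By Proposition \ref{Standard} we have $\Ext^n(\LL_{\B/\M},\R_x)=N_x$. The long exact sequences of $\B\rightarrow\M$ and $\mathbf Z(s)\rightarrow\M$ therefore give a map $\partial:F\rightarrow N$, independent of $s$, such that
	\begin{equation}\Om_x=N_x/\partial F_x,\qquad\Ob_x(\mathbf Z(s))=E_x/j_s\partial F_x,\end{equation}
and $\iota$ is induced by $j_s$. The composition $j_s\partial$ is the last differential in the tangent complex of $\mathbf Z(s)$, so $\partial$ is continuous. For any bundle $(E,j)$ containing $N$ we put $\Ob(E,j):=\coker(j\partial)$, with $\iota$ induced by $j$.
\begin{lemma}\label{Extension} Let $(E,j)$ be a bundle containing $N$, and let $k:N\rightarrow E'$ be a continuous fibrewise linear map to a vector bundle. There is a bundle map $a:E\rightarrow E'$ with $aj=k$. Any such map given over a closed subset of $Z$, in particular at one point, extends to $Z$.\end{lemma}
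\begin{proof} Let $A_y\subseteq\Hom(E_y,E'_y)$ be the non-empty affine space of solutions at $y$. Take an element of $A_x$, and extend it to any continuous bundle map $\tilde a$. The distance from $\tilde a_y$ to $A_y$ is the supremum of $|\tilde ajv-kv|$ over $v\in N_y$ with $|jv|=1$. By compactness it tends to $0$ as $y\rightarrow x$. So $y\mapsto A_y$ is lower semicontinuous.

Michael's theorem (\cite{Mi56}) says that a lower semicontinuous family of non-empty closed convex subsets of a Banach space, over a paracompact base, has a continuous selection, extending any given one over a closed subset. We apply it after embedding $\Hom(E,E')$ into a trivial bundle.\end{proof}

\smallskip

We regard $\R^m$ as the first $m$ coordinates in $\R^\infty$. A continuous map $\gamma:Z\rightarrow Gr_r(\R^\infty)$ is \underline{incident to $N$}, if $N_x\subseteq\gamma(x)$ for all $x$. Such a map defines a bundle containing $N$. Homotopies are always taken through incident maps.
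\begin{proposition}\label{Grassmannian} Isomorphism classes of bundles of rank $r$ containing $N$ are in bijection with homotopy classes of incident maps. If a bundle over $Z\times[0,1]$ contains $N\times[0,1]$, its restrictions to the two ends are isomorphic as bundles containing $N$.\end{proposition}
\begin{proof} Let $a_t:E\rightarrow\R^m$, $t\in[0,1]$, be a path of bundle maps, with each $a_tj$ equal to the inclusion of $N$. We claim that there is $b:E\rightarrow\R^\infty$, such that $bj=0$ and all $(a_t,b)$ are injective. By Lemma \ref{Extension}, for each $x$ there are finitely many continuous functionals on $E$ that vanish on $j(N)$ and have the common kernel $j(N_x)$ at $x$. Together with $a_t$ they are injective at $x$ for all $t$, and hence near $x$. Multiplying these functionals by a locally finite partition of unity we get $b$.

Lemma \ref{Extension} provides one map $a$. So every $(E,j)$ embeds into $Z\times\R^\infty$ by $(a,b)$, and comes from an incident map.

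Suppose that $(E,j)$ has two such embeddings. Using an isotopy of linear injections of $\R^\infty$, fixing $\R^m$, we can write them as $(a_0,b_0,0)$ and $(a_1,b_1,0)$ in $\R^m\oplus\R^\infty\oplus\R^\infty$. Choose $b$ for the straight path from $a_0$ to $a_1$. Then the broken line
	\begin{equation}(a_0,b_0,0),\ (a_0,b_0,b),\ (a_0,0,b),\ (a_1,0,b),\ (a_1,b_1,b),\ (a_1,b_1,0)\end{equation}
consists of embeddings that restrict to the inclusion on $N$. Thus isomorphic bundles give homotopic maps.

Conversely, let $\gamma_t$ be a homotopy. There is a continuous $\delta>0$ on $Z$, such that the orthogonal projection $\gamma_t(x)\rightarrow\gamma_{t'}(x)$ is invertible whenever $|t-t'|\leq\delta(x)$. These projections are the identity on $N_x$. Composing them along the times $\min(k\delta(x),1)$, $k=0,1,\ldots$, we get a continuous isomorphism from $\gamma_0$ to $\gamma_1$.

For the last statement, embed the bundle over $Z\times[0,1]$ as above. This gives a homotopy of incident maps.\end{proof}
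\begin{lemma}\label{Key} Let $(E,j)$, $(E',j')$ be bundles containing $N$, and let $\psi:\Ob(E,j)\rightarrow\Ob(E',j')$ be a continuous fibrewise bijection, commuting with $\iota$. For any metric on $\Ob(E,j)$ there is an isomorphism $g:(E,j)\rightarrow(E',j')$, such that the induced map $g_*$ satisfies $\|\psi^{-1}g_*-1\|<1$.\end{lemma}
\begin{proof} Since $\psi$ commutes with $\iota$, for each $x$ there is a linear map $E_x\rightarrow E'_x$ that induces $\psi_x$ and takes $j_x$ to $j'_x$. By Lemma \ref{Extension} it extends to $g^x:E\rightarrow E'$ with $g^xj=j'$. By Lemma \ref{Norms} the inequality holds for $g^x$ near $x$. Both conditions are convex, so a partition of unity gives a map $g$ satisfying them everywhere. This map is bijective from $j\partial F_x$ to $j'\partial F_x$, and it is bijective on the quotients. Hence it is an isomorphism.\end{proof}

\subsection{Classification}\label{Classification}

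We now show that Kuranishi models in the fixed $\M$ give all enhancements, and all bundles containing $N$. For $n=1$ the first statement is the normal bundle theorem of \cite{Sp10}.
\begin{proposition}\label{AllModels} Every enhancement $\X$ of $\B$ of constant virtual dimension is equivalent to $\mathbf Z(s)$ for some Kuranishi model in $\M$.\end{proposition}
\begin{proof} By Proposition \ref{Torsor} the morphism $\B\rightarrow\M$ extends to $\X\rightarrow\M$. The cofibre $\mathcal C$ of $\OO_\M|_Z\rightarrow\OO_\X$ is $n$-connective, and the boundary map $\pi_n\mathcal C\rightarrow\pi_{n-1}\OO_\M|_Z$ has image $I|_Z$.

The complex $\LL_{\X/\M}$ is perfect and $n$-connective. Its fibres vanish in degrees above $n$, because $\X$ and $\M$ have amplitudes $\leq n$ and $\leq n-1$. So it is a locally free module shifted by $n$, and by Proposition \ref{Standard} the sheaf
	\begin{equation}\mathcal P:=\pi_n\mathcal C\otimes_{\pi_0\OO_\M}\pi_0\OO_\X\end{equation}
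is locally free, of the rank $r$ given by (\ref{Dimension}).

As $Z$ is finite dimensional, $\mathcal P$ is the image of an idempotent matrix. Lift this matrix to a smooth one $p$ on $M$. Near $Z$ its spectrum is close to $\{0,1\}$, and the corresponding spectral projection is congruent to $p$ modulo $p^2-p$. So $\mathcal P$ is the restriction of a smooth bundle $E^*$ on a neighbourhood $U$ of $Z$.

Using a partition of unity, lift $E^*|_Z\rightarrow\mathcal P$ to $\pi_n\mathcal C$. Since sheaves of modules are acyclic, the lift is represented by a morphism $E^*|_Z[n]\rightarrow\mathcal C$. This is a map $s:E^*|_Z[n-1]\rightarrow\OO_\M|_Z$ together with a null-homotopy of it in $\OO_\X$. The map $s$ is onto each $I/\mathfrak m_xI$. After shrinking $U$ it is defined on $U$, and by Nakayama's lemma it is onto $I|_U$. The null-homotopy gives a morphism $\X\rightarrow\mathbf Z(s)$, which is the identity on $\B$. By construction it is an equivalence on the cotangent complexes relative to $\M$, and hence it is an equivalence.\end{proof}
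\begin{proposition}\label{AllBundles} Every bundle $(E,j)$ containing $N$ is isomorphic to one that comes from a Kuranishi model in $\M$.\end{proposition}
\begin{proof} We can assume that $E$ is the restriction of a smooth bundle on a neighbourhood of $Z$. By Lemma \ref{Extension} the map $j$ extends to $a:Z\times\R^m\rightarrow E$. Approximate $a$ by a smooth bundle map $a'$, so closely that the straight path from $j$ to $a'|_N$ consists of injections.

Let $s:E^*\rightarrow I$ be the transpose of $a'$, followed by $(f_1,\ldots,f_m)$. Its transpose on the normal spaces is $a'|_N$, which is injective. By Nakayama's lemma $s$ is surjective near $Z$. So we have a Kuranishi model with $j_s=a'|_N$, and $(E,j_s)\cong(E,j)$ by Proposition \ref{Grassmannian}.\end{proof}

\smallskip

By Theorem \ref{Main}, two models give equivalent enhancements if and only if their obstruction families are isomorphic. By Lemma \ref{Key} this happens if and only if the bundles containing $N$ are isomorphic. With Propositions \ref{Grassmannian}, \ref{AllModels} and \ref{AllBundles} we obtain the following.
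\begin{theorem}\label{Homotopical} Let $\B$ be the $(n-1)$-truncation of a derived manifold of finite presentation, with normal spaces $N$ in $\M$, and let $d,r$ be related by (\ref{Dimension}). There are natural bijections between\begin{itemize}
\item equivalence classes of derived manifolds of amplitude $\leq n$ and virtual dimension $d$, with $(n-1)$-truncation $\B$,
\item isomorphism classes of continuous vector bundles of rank $r$ containing $N$,
\item homotopy classes of continuous maps $\gamma:|\B|\rightarrow Gr_r(\R^\infty)$, such that $N_x\subseteq\gamma(x)$ for all $x$.\end{itemize}\end{theorem}
Suppose now that $Z$ is compact. Then every $\gamma$ lands in a finite Grassmannian, and two incident maps that are close to each other give isomorphic bundles, by orthogonal projection. Hence {\it $\B$ has at most countably many enhancements}.\footnote{This fails if one fixes only the $(n-2)$-truncation. For $n=3$ take the free algebra on a vector space $W$ in degree $1$ and a vector space $W'$ in degree $3$, with an injective differential $W'\rightarrow\Lambda^2W$. The $1$-truncation is always $\R\oplus W[1]$, while the subspaces of $\Lambda^2W$ have continuous moduli modulo $GL(W)$ when $\dim W$ is large.}

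The possible values of $\gamma(x)$ form the space $BO(e(x))$, where
	\begin{equation}e(x):=r-\dim N_x.\end{equation}
For any local enhancement of virtual dimension $d$ this number is $\dim\Ob_x-\dim\Om_x$. The sets $Z_k:=\{x\ |\ e(x)\leq k\}$ are closed. When they are small, the only invariant of an enhancement is \underline{the virtual tangent bundle}
	\begin{equation}[T\M]+(-1)^n[E]\in KO^0(Z).\end{equation}
Below $\dim$ is the covering dimension, and $\dim\emptyset=-\infty$.
\begin{proposition}\label{Stable} Let $Z$ be compact. If $\dim Z_k\leq k$ for all $k\in\mathbb Z$, then every class of rank $d$ in $KO^0(Z)$ is the virtual tangent bundle of an enhancement. If $\dim Z_k<k$ for all $k$, this enhancement is unique up to equivalence.\end{proposition}
\begin{proof} Suppose that $\dim Z_k\leq k$, and let $(E,j)$ have rank greater than $r$. We claim that there is a nowhere zero functional $\phi:E\rightarrow\R$ with $\phi j=0$, extending any such functional given on a closed subset $S\subseteq Z$.

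Suppose that $\phi$ is constructed on $S\cup Z_{k-1}$. By Lemma \ref{Extension} it extends to $Z$, and the extension is non-zero on a closed neighbourhood of $S\cup Z_{k-1}$. Over $Z_k\setminus Z_{k-1}$ the annihilator of $j(N)$ is a vector bundle of rank greater than $k$, on a space of dimension at most $k$. So we can change the extension outside of that neighbourhood to remove its zeros on $Z_k$. The claim follows by induction on $k$.

Any class of rank $r$ can be written as $[\R^m\oplus E']-[\R^l]$, and $\R^m\oplus E'$ contains $N$. Passing to the kernel of $\phi$, $l$ times, we get a bundle of rank $r$ in this class that contains $N$. This proves existence.

Now let $(E,j)$, $(E',j')$ have rank $r$ and the same class. Then $E\oplus\R^l\cong E'\oplus\R^l$ for some $l$. After adding $\R^m$ to this bundle, both $j$ and $j'$ are joined by straight paths of injections to the inclusion of $N$ into the new summand. By Proposition \ref{Grassmannian} we get $(E\oplus\R^l,j)\cong(E'\oplus\R^l,j')$, for a larger $l$. If $l>0$, the last coordinates give two nowhere zero functionals on this bundle, vanishing on $N$. Since $\dim(Z_k\times[0,1])\leq k$, the claim applies to $Z\times[0,1]$ and joins these functionals by a path. By Proposition \ref{Grassmannian} their kernels are isomorphic. Thus we can reduce $l$ to $0$.\end{proof}

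\subsection{Semi-perfect obstruction theories}\label{SemiPerfect}

In this section $n=1$, and $X$ is a separated Deligne--Mumford stack of finite type over $\mathbb C$. It has an underlying $C^\infty$-stack $X^\infty$, obtained by replacing local equations with their real and imaginary parts.

\underline{A semi-perfect obstruction theory} on $X$ (\cite{CL11}) consists of perfect obstruction theories (\cite{BF97}) on the members of an \'etale cover, and of isomorphisms between their obstruction sheaves. These isomorphisms satisfy the cocycle condition, and they identify the obstruction classes of all infinitesimal lifting problems at closed points. No maps between the complexes are given. The fibres of the resulting coherent sheaf form a continuous family $V$ on $X^\infty$.

Let $X$ be locally embedded into a smooth variety $M$, with ideal $J$. Near any point, each of the local theories is given by a section $s$ of an algebraic vector bundle, whose components generate $J$. Regarded as a smooth section, $s$ defines a local enhancement of $X^\infty$, and so it defines maps $\iota_x:\Om_x\rightarrow V_x$.
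\begin{lemma}\label{Complex} The normal space of $X^\infty$ in $M$ is $\Hom_{\mathbb C}(J/\mathfrak m_xJ,\mathbb C)$. The maps $\iota_x$ do not depend on the choices, and $(V,\iota)$ is an obstruction family on $X^\infty$.\end{lemma}
\begin{proof} Let $g_i$ be minimal generators of $J$ at $x$, and let $z$ be holomorphic coordinates centred at $x$. Take a smooth relation $\sum a_ig_i+b_i\bar g_i=0$, expand it in $z,\bar z$, and put $\bar z=0$. We get a formal holomorphic relation between the $g_i$, so $a_i(x)=0$. In the same way $b_i(x)=0$. Thus the real and imaginary parts of the $g_i$ are minimal generators of the smooth ideal, which proves the first claim.

Consequently $\Om_x$ is identified with the space of extensions of the algebraic local ring by $\mathbb C$. The identification does not depend on $M$: one complexifies an extension of the smooth local ring by $\R$, and pulls it back to the algebraic local ring. By the Artin--Rees lemma every element of this space is pulled back from a small extension of Artinian rings. The map $\iota_x$ takes it to the obstruction class of the corresponding lifting problem. By assumption this class is the same for all local theories.

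It remains to find, near each $x$, an enhancement that is $\Gamma_x$-equivariant. Choose equivariant splittings of $\mathfrak m_x\rightarrow\mathfrak m_x/\mathfrak m_x^2$ and then of $I\rightarrow I/\mathfrak m_xI$, where $I$ is the ideal of the resulting local embedding of a chart into its tangent space. This gives an equivariant Kuranishi model with obstruction space $\Om_x$ at $x$. Add the representation $V_x/\Om_x$ to its bundle, with the zero section, and call the result $\X$.

There is an equivariant isomorphism $\Ob_x(\X)\rightarrow V_x$, commuting with $\iota$. Forgetting the group, and arguing as in Corollary \ref{Local}, we extend it to an isomorphism $c:\Ob(\X)\rightarrow V$ near $x$, commuting with $\iota$. The average of $c$ over $\Gamma_x$ agrees with $c$ at $x$. By Lemma \ref{Norms} it is an isomorphism near $x$.\end{proof}
\begin{proposition}\label{Application} For any semi-perfect obstruction theory on $X$ there is a quasi-smooth derived orbifold, unique up to equivalence, with classical truncation $X^\infty$ and obstruction family $(V,\iota)$.

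Suppose that $X$ is a closed subscheme of a smooth variety $M$, and that the virtual dimension is constant. Then this derived manifold is the zero locus of a smooth section of a complex vector bundle $E$ on a neighbourhood of $X$. The pair $(E|_X,j)$, with $j$ complex linear and with $\Ob(E,j)$ complex linearly isomorphic to $(V,\iota)$, is unique up to a complex linear isomorphism.\end{proposition}
\begin{proof} The first part follows from Lemma \ref{Complex} and Theorem \ref{Main}.

In the second part $N$ and $\partial$ are complex linear, by Lemma \ref{Complex}. The proofs of Lemmas \ref{Norms}, \ref{Extension}, \ref{Key} and of Propositions \ref{Grassmannian}, \ref{AllBundles} work unchanged for complex bundles and complex linear maps. Locally $V$ comes from complex bundles containing $N$. We glue them by the argument of Proposition \ref{Existence}, using Lemma \ref{Key} in place of Proposition \ref{Uniqueness}. This gives $(E,j)$. It is unique by Lemma \ref{Key}, and Proposition \ref{AllBundles} provides the section.\end{proof}

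\smallskip

In particular, for a projective scheme $X$ with a semi-perfect obstruction theory of virtual dimension $d$, we get a virtual tangent bundle $[TM]-[E]$ in topological $K$-theory. We also get a class in $MU_{2d}(X)$, by perturbing the section and retracting a neighbourhood onto $X$. This class does not depend on the choice of the section, since any two sections with $j_s$ close to $j$ are joined by a straight path of sections that generate the ideal near $X$. We do not compare its image in homology with the cycle of \cite{CL11}.

\subsection{Derived structures on a ball}\label{Example}

Let $n=1$. If $X$ is a manifold, we can take $M=X$ and $N=0$, and Theorem \ref{Homotopical} says that derived structures on $X$ are vector bundles. On a singular scheme the maps $\iota_x$ carry information that the tangent and obstruction spaces alone do not see, as the following example shows.

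Let $q,r\geq2$, let $D\subset\R^q$ be the closed unit ball, and let $\rho$ be a smooth function that vanishes on $D$ and is positive elsewhere. Let $X$ be the spectrum of $C^\infty(\R^q)/(\rho)$. The normal space $N_x$ is $0$ in the interior of $D$, and it is $\R$ on the boundary:
	\begin{equation}N=(D\times\{0\})\cup(S^{q-1}\times\R).\end{equation}
Every bundle on $D$ is trivial. So a bundle of rank $r$ containing $N$ is given by a map $w:S^{q-1}\rightarrow\R^r\setminus\{0\}$, up to the action of maps $D\rightarrow GL_r(\R)$. By Proposition \ref{Grassmannian} homotopic maps $w$ give isomorphic bundles, and any map $D\rightarrow GL_r(\R)$ is homotopic to the identity or to a reflection. Therefore the derived structures of virtual dimension $q-r$ on $X$ are in bijection with
	\begin{equation}\pi_{q-1}(S^{r-1})\big/\text{composition with a reflection of }S^{r-1}.\end{equation}
For a smooth $w$ the corresponding Kuranishi model is
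	\begin{equation}s_w:\R^q\rightarrow\R^r,\qquad s_w(x)=\rho(x)\,w(x/|x|),\end{equation}
extended by zero over $D$.

For fixed $q$ and $r$ all these derived manifolds are locally equivalent. Their tangent complexes are equal as complexes of continuous bundles, since $ds_w$ vanishes on $D$. For $q=4$ and $r=3$ there are nevertheless infinitely many of them, distinguished by the Hopf invariant of $w$. For $q=r$ the virtual dimension is $0$, and the virtual count is $\pm\deg w$. So a single compact $C^\infty$-scheme, with the trivial virtual tangent bundle, carries derived structures with every virtual count.

\end{document}
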